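\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{arg\,min}
\let\Pr\relax \DeclareMathOperator{\Pr}{P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\tr}{^{\top}}
\newcommand{\pconv}{\xrightarrow{p}}
\newcommand{\dconv}{\xrightarrow{d}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bMM}{\hat\beta_{\mathrm{MM}}}
\newcommand{\bGMM}{\hat\beta_{\mathrm{GMM}}}

\title{A direct proof of asymptotic normality\\ for smoothed quantile GMM}
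\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of de Castro, Galvao, Kaplan, and Liu that smoothed moment estimators of nonlinear quantile models are asymptotically linear and normal.
Existing treatments first establish consistency by a global argument and then expand around the true parameter.
We show that the theorem's own Jacobian condition makes the global argument unnecessary: comparing the sample moments at two points gives the $\sqrt n$ rate directly.
Compactness, global identification, and the uniform law of large numbers then drop out of the theorem.
The smoothing bias is bounded by comparing two bandwidths, without evaluating its leading term.
We also give a two-paragraph proof of the accompanying consistency theorem.
The results cover exactly identified and over-identified models with dependent data, and the proofs use only calculus, basic integration theory, and Slutsky's theorem.
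\end{abstract}

\section{Introduction}

Quantile regression \citep{KoenkerBassett78} and its instrumental variables extension \citep{ChernozhukovHansen05} lead to moment conditions that contain an indicator function.
Smoothing the indicator makes the sample moments much easier to work with numerically.
\citet{KaplanSun17} analyze this approach for linear models with iid data.
\citet{DGKL19}, henceforth DGKL, extend it to nonlinear models with dependent data.
Their main result, Theorem 4.4, gives the influence functions and normal limits of the smoothed method of moments (MM) and generalized method of moments (GMM) estimators.\footnote{Numbers of assumptions and results in DGKL refer to the arXiv version.}

DGKL reach this result in four steps.
They show that the expected smoothed moments converge uniformly to the population moments.
They then prove consistency, separately for MM and GMM, from Theorems 5.9 and 5.7 of \citet{vanderVaart98}; this involves continuity of the population moments, uniform convergence of the GMM criterion, and a well-separated minimum.
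Next, they compute the smoothing bias through integration by parts.
Finally, they expand the estimating equations.
For GMM, the last step rests on the first two, since the first-order condition is available only when the minimizer is known to be interior.
The recent extension by \citet{LiuDeCastroGalvao26} keeps the same plan, and we know of no shorter proof in the literature.

We remove the first two steps and simplify the third.
Up to a bounded factor and a negligible term, the sample moments are no larger at the estimator than at the true parameter, where they are $O_p(n^{-1/2})$.
The difference between these two moment vectors is the estimation error multiplied by a matrix that DGKL assume to have a full-rank limit.
Hence the estimation error is $O_p(n^{-1/2})$.
This one observation places the estimator in the interior and disposes of the remainder in the expansion, for MM and GMM together.
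For the bias, comparing the actual bandwidth with a fixed one cancels the leading Taylor coefficient, so that coefficient never has to be computed or integrated.

Several of the ingredients are borrowed.
Obtaining a rate by comparing norms of sample moments follows \citet[proof of Thm.\ 3.3]{PakesPollard89}, and the final use of the first-order condition is the textbook one, as in \citet[Thm.\ 3.2]{NeweyMcFadden94} and DGKL.
Both of those general theorems take consistency as a hypothesis.
\citet{ForneronZhong23} use a rank condition on the sample Jacobian over the whole parameter space to control parameter distances by the criterion, in order to study optimization algorithms.
For MM alone, our linearization is essentially that of DGKL.
Bias of order $h^r$ is familiar from \citet{Horowitz98}, \citet{Whang06}, and \citet{KaplanSun17}.
Viewing a smoothed indicator as an average of shifted indicators goes back to kernel estimation of distribution functions \citep{Nadaraya64} and underlies \citet{FernandesGuerreHorta21}.
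Controlling a Taylor coefficient by evaluating the expansion at a fixed step is the device behind the inequalities of \citet{Landau13}.
Our contribution is to combine these ideas into a proof of DGKL's theorem that has no global step.

Section \ref{sec:model} recalls the model, and Section \ref{sec:est} the estimators.
Section \ref{sec:asy} states the assumptions and results and relates them to those of DGKL.
Section \ref{sec:conclusion} concludes.
Proofs are in Appendix \ref{sec:proofs}, and Appendix \ref{sec:iid} treats the covariance matrix under iid sampling.

As for notation, vectors are columns, and $\norm{\cdot}$ is the Euclidean norm or the operator norm it induces.
We write $\Ind{\cdot}$ for an indicator and ``w.p.a.1'' for ``with probability approaching one.''
Statements about suprema and mean value points may be read in outer probability.

\section{Model and identification}
\label{sec:model}

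Observation $i$ consists of an endogenous vector $Y_i$ and an instrument vector $Z_i\in\R^{d_Z}$, which has the exogenous regressors $X_i$ as a subvector.
A known residual function $\Lambda$ depends on a parameter $\beta\in\B\subseteq\R^{d_\beta}$, where $d_\beta\le d_Z$.
The quantile index $\tau\in(0,1)$ is fixed, and we suppress it where possible.
Define
\begin{equation}
\Lambda_i(\beta)\equiv\Lambda(Y_i,X_i,\beta),\qquad
M(\beta)\equiv\E\bigl[Z_i\bigl(\Ind{\Lambda_i(\beta)\le0}-\tau\bigr)\bigr].
\end{equation}
The parameter of interest $\beta_0$ solves $M(\beta_0)=0$.
This equation follows from the conditional quantile restriction
\begin{equation}\label{eq:conditional}
\Pr\bigl(\Lambda_i(\beta_0)\le0\mid Z_i\bigr)=\tau .
\end{equation}
As in DGKL, \eqref{eq:conditional} is not imposed, so $\beta_0$ may be a pseudo-true value.
Global identification, meaning that $M$ has no other zero in $\B$, is assumed only in Theorem \ref{thm:consistency}.

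\section{The smoothed estimators}
\label{sec:est}

Given a smoothed indicator $\tilde I$ and a bandwidth $h_n>0$, let
\begin{equation}
g_{ni}(\beta)\equiv Z_i\bigl[\tilde I\bigl(-\Lambda_i(\beta)/h_n\bigr)-\tau\bigr],\qquad
\hat M_n(\beta)\equiv\frac1n\sum_{i=1}^n g_{ni}(\beta).
\end{equation}
The $d_Z\times d_\beta$ Jacobian of $\hat M_n$ is
\begin{equation}
\hat G_n(\beta)\equiv-\frac1{nh_n}\sum_{i=1}^n
\tilde I'\bigl(-\Lambda_i(\beta)/h_n\bigr)\,Z_i\,\nabla_\beta\Lambda_i(\beta)\tr .
\end{equation}

\subsection{MM (exact identification)}

When $d_Z=d_\beta$, the smoothed MM estimator is any $\B$-valued estimator with
\begin{equation}\label{eq:MM}
\hat M_n(\bMM)=o_p(n^{-1/2}).
\end{equation}
This includes the exact solutions studied by DGKL and the approximate ones they allow in a footnote.

\subsection{GMM (over-identification)}

For any $d_Z\ge d_\beta$ and a weighting matrix $\hat W$, the smoothed GMM estimator is any estimator with
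\begin{equation}\label{eq:GMM}
\bGMM\in\argmin_{\beta\in\B}\hat M_n(\beta)\tr\hat W\hat M_n(\beta).
\end{equation}
Two-step GMM corresponds to a particular choice of $\hat W$.
Below, $\hat\beta$ stands for whichever of the two estimators is under study.

\section{Large sample properties}
\label{sec:asy}

\subsection{Assumptions}
\label{sec:assumptions}

For ease of comparison, the assumptions carry the same numbers as in DGKL.

\begin{assumption}\label{a:data}
The vectors $(Y_i,Z_i)$ are identically distributed.
\end{assumption}

\begin{assumption}\label{a:Lambda}
For every $(y,x)$, the map $\beta\mapsto\Lambda(y,x,\beta)$ is continuously differentiable on $\B$.
\end{assumption}

\begin{assumption}\label{a:B}
(i) The point $\beta_0$ is interior to $\B$, and $M(\beta_0)=0$.
(ii) The set $\B$ is compact and contains no other zero of $M$.
\end{assumption}

\begin{assumption}\label{a:Z}
$\E\norm{Z_i}<\infty$.
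\end{assumption}

\begin{assumption}\label{a:I}
The function $\tilde I\colon\R\to[-1,2]$ is differentiable, equals $0$ on $(-\infty,-1]$, and equals $1$ on $[1,\infty)$.
Its derivative $K\equiv\tilde I'$ is bounded.
For some integer $r\ge2$, $\int_{-1}^1v^kK(v)\,dv=0$ for $k=1,\ldots,r-1$.
\end{assumption}

\begin{assumption}\label{a:h}
$\sqrt n\,h_n^r\to0$.
\end{assumption}

\begin{assumption}\label{a:atom}
For each $\beta\in\B$, $\Pr(\Lambda_i(\beta)=0)=0$.
\end{assumption}

\begin{assumption}\label{a:ULLN}
$\sup_{\beta\in\B}\norm{\hat M_n(\beta)-\E[\hat M_n(\beta)]}=o_p(1)$.
\end{assumption}

\begin{assumption}\label{a:f}
(i) There are $\delta>0$ and a function $C(\cdot)$ with $\E[C(Z_i)\norm{Z_i}]<\infty$ such that, for almost all $z$, the density $f(\cdot\mid z)$ of $\Lambda_i(\beta_0)$ given $Z_i=z$ is $r$ times continuously differentiable on $[-\delta,\delta]$, with $\abs{f^{(r)}(\cdot\mid z)}\le C(z)$ there.
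(ii) The Jacobian $G$ of $M$ at $\beta_0$ exists and has rank $d_\beta$.
\end{assumption}

\begin{assumption}\label{a:CLT}
$\sqrt n\,\{\hat M_n(\beta_0)-\E[\hat M_n(\beta_0)]\}\dconv\N(0,\Sigma_\tau)$.
\end{assumption}

\begin{assumption}\label{a:G}
(i) W.p.a.1, the segment from $\beta_0$ to $\hat\beta$ lies in $\B$.
(ii) For $k=1,\ldots,d_Z$, row $k$ of $\hat G_n(\tilde\beta_k)$ converges in probability to row $k$ of $G$, where $\tilde\beta_k$ is a point of that segment given by the mean value theorem for coordinate $k$ of $\hat M_n$.
For GMM, also $\hat G_n(\bGMM)\pconv G$.
\end{assumption}

\begin{assumption}\label{a:W}
The matrices $\hat W$ and $W$ are symmetric and positive definite, $W$ is non-random, and $\hat W\pconv W$.
\end{assumption}

Assumptions \ref{a:data}--\ref{a:CLT} and \ref{a:W} restate or weaken their counterparts in DGKL.
Dependence across observations is restricted only through the high-level conditions.

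Assumption \ref{a:G}(ii) is DGKL's Assumption 11 in the form in which they use it.
Their printed statement is worded for MM: it names $\bMM$ and has $d_\beta$ rows.
Their GMM proof invokes it for all $d_Z$ rows, both at the mean value points between $\beta_0$ and $\bGMM$ and at $\bGMM$ itself.
We use these points and no others.

Assumption \ref{a:G}(i) says that $\Lambda$ is defined between $\beta_0$ and $\hat\beta$, which DGKL's Assumption 11 takes for granted by evaluating it there.
It is automatic when $\B$ is convex.
For arbitrary $\B$, it still adds nothing to DGKL's hypotheses.
Indeed, $\B$ contains a ball centered at $\beta_0$, and Theorem \ref{thm:consistency}, which does not use Assumption \ref{a:G}, puts $\hat\beta$ in that ball w.p.a.1.

The matrix $\Sigma_\tau$ is the one in Assumption \ref{a:CLT}, as it is in DGKL's proofs.
They also write it as the long-run variance $\lim_n\Var(\sqrt n\,\hat M_n(\beta_0))$, without a separate argument.
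Since convergence in distribution does not by itself give convergence of variances, we regard that formula as part of their specification of $\Sigma_\tau$.
Our results do not rely on it; Appendix \ref{sec:iid} verifies it for iid data.

\subsection{Consistency}

The first result contains Theorem 4.2 of DGKL.
It is of separate interest because it needs neither a central limit theorem nor a Jacobian condition.
The proof of Theorem \ref{thm:normality} does not call on it.

\begin{theorem}\label{thm:consistency}
Let Assumptions \ref{a:data}--\ref{a:ULLN} hold, together with Assumption \ref{a:W} in the case of GMM.
Then $\hat\beta\pconv\beta_0$.
\end{theorem}

The proof is a standard subsequence argument, applied to the expected smoothed moments rather than to a criterion function.

\subsection{Asymptotic normality}

We begin with the sample moments at $\beta_0$.
Let $\kappa\equiv\int_{-1}^1\abs{K(v)}\,dv$.

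\begin{lemma}\label{lem:bias}
Under Assumptions \ref{a:data}, \ref{a:B}(i), \ref{a:Z}, \ref{a:I}, and \ref{a:f}(i), whenever $h_n\le\delta$,
\begin{equation}\label{eq:bias}
\norm{\E[\hat M_n(\beta_0)]}\le
2h_n^r\,\E\bigl\{\norm{Z_i}\,[\delta^{-r}+\kappa\delta C(Z_i)]\bigr\}.
\end{equation}
If Assumptions \ref{a:h} and \ref{a:CLT} also hold, then $\sqrt n\,\hat M_n(\beta_0)\dconv\N(0,\Sigma_\tau)$.
\end{lemma}

The corresponding calculation in DGKL supposes that the conditional support of the residual is an interval containing $[-h_n,h_n]$, and it treats $\E[Z_if^{(r-1)}(0\mid Z_i)]$ as finite although only $f^{(r)}$ is assumed to be dominated.
Neither point arises in our proof.

The main result follows.

\begin{theorem}\label{thm:normality}
Let Assumptions \ref{a:data}, \ref{a:Lambda}, \ref{a:B}(i), \ref{a:Z}--\ref{a:h}, and \ref{a:f}--\ref{a:G} hold, together with Assumption \ref{a:W} in the case of GMM.
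Let $H\equiv G^{-1}$ for MM and $H\equiv(G\tr WG)^{-1}G\tr W$ for GMM.
Then
\begin{equation}\label{eq:main}
\sqrt n\,(\hat\beta-\beta_0)
=-H\,\frac1{\sqrt n}\sum_{i=1}^n g_{ni}(\beta_0)+o_p(1)
\dconv\N\bigl(0,H\Sigma_\tau H\tr\bigr).
\end{equation}
\end{theorem}

For MM, the covariance matrix is $G^{-1}\Sigma_\tau(G\tr)^{-1}$, which equals $(G\tr\Sigma_\tau^{-1}G)^{-1}$ whenever $\Sigma_\tau$ is invertible.
For GMM, it is
\[
(G\tr WG)^{-1}G\tr W\Sigma_\tau WG\,(G\tr WG)^{-1}.
\]
In view of Section \ref{sec:assumptions}, this gives all four conclusions of DGKL's Theorem 4.4 under their hypotheses.
Assumptions \ref{a:B}(ii), \ref{a:atom}, and \ref{a:ULLN}, which appear in their theorem, do not appear in Theorem \ref{thm:normality}.

\section{Conclusion}
\label{sec:conclusion}

The asymptotic normality of smoothed MM and GMM follows from a bound on the smoothing bias at $\beta_0$ and a single mean value expansion, which supplies its own rate of convergence.
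This does not make global identification irrelevant in applications.
Assumption \ref{a:G} is a high-level condition, here as in DGKL, and checking it in a particular model will usually involve showing first that $\hat\beta$ is near $\beta_0$.
Once it is granted, however, the limit theory requires no further global argument.

\appendix

\section{Proofs}
\label{sec:proofs}

Both estimators satisfy
\begin{equation}\label{eq:compare}
\norm{\hat M_n(\hat\beta)}\le O_p(1)\,\norm{\hat M_n(\beta_0)}+o_p(n^{-1/2}).
\end{equation}
For MM, this is immediate from \eqref{eq:MM}.
For GMM, \eqref{eq:GMM} gives
$\lambda_{\min}(\hat W)\norm{\hat M_n(\hat\beta)}^2\le\lambda_{\max}(\hat W)\norm{\hat M_n(\beta_0)}^2$,
and both extreme eigenvalues converge in probability to positive constants by Assumption \ref{a:W}.

\begin{proof}[Proof of Theorem \ref{thm:consistency}]
Let $m_n(\beta)\equiv\E[\hat M_n(\beta)]=\E[g_{n1}(\beta)]$.
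Suppose non-random points $\beta_n\in\B$ converge to $\beta$ along some subsequence.
Almost surely $\Lambda_1(\beta_n)\to\Lambda_1(\beta)\ne0$, by Assumptions \ref{a:Lambda} and \ref{a:atom}.
Since $h_n\to0$, $\tilde I(-\Lambda_1(\beta_n)/h_n)$ then eventually equals $\Ind{\Lambda_1(\beta)\le0}$.
Dominated convergence, with bound $2\norm{Z_1}$, gives
\begin{equation}\label{eq:moving}
m_n(\beta_n)\to M(\beta)\quad\text{along that subsequence.}
\end{equation}
In particular $m_n(\beta_0)\to0$, so $\hat M_n(\beta_0)=o_p(1)$ by Assumption \ref{a:ULLN}.
Then $\hat M_n(\hat\beta)=o_p(1)$ by \eqref{eq:compare}, and $m_n(\hat\beta)=o_p(1)$ by Assumption \ref{a:ULLN} again.

Fix $\epsilon>0$.
There is $c>0$ such that, for all large $n$, $\norm{m_n(\beta)}\ge c$ whenever $\beta\in\B$ and $\norm{\beta-\beta_0}\ge\epsilon$.
Otherwise, compactness would give a subsequence with $m_n(\beta_n)\to0$ and $\beta_n\to\beta\ne\beta_0$, and \eqref{eq:moving} would make $\beta$ a second zero of $M$.
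Hence, for large $n$,
$\Pr(\norm{\hat\beta-\beta_0}\ge\epsilon)\le\Pr(\norm{m_n(\hat\beta)}\ge c)\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bias}]
Fix $z$ outside the null set in Assumption \ref{a:f}(i), and let $F$ be the distribution function of $\Lambda_1(\beta_0)$ given $Z_1=z$.
By Assumption \ref{a:I}, $\tilde I(u)=\int_{-1}^1K(v)\Ind{v\le u}\,dv$ and $\int_{-1}^1K(v)\,dv=1$.
By Fubini's theorem, the conditional bias at bandwidth $h$ is therefore
\begin{align*}
b(h,z)&\equiv\E\bigl[\tilde I\bigl(-\Lambda_1(\beta_0)/h\bigr)-\Ind{\Lambda_1(\beta_0)\le0}\bigm|Z_1=z\bigr]\\
&=\int_{-1}^1K(v)\,[F(-hv)-F(0)]\,dv .
\end{align*}
For $0<h\le\delta$, expand $F(-hv)$ about zero to degree $r$.
The remainder is at most $C(z)h^{r+1}$ in absolute value, because $F^{(r+1)}=f^{(r)}(\cdot\mid z)$.
The terms of degrees $1,\ldots,r-1$ integrate to zero against $K$.
Thus, for some number $a(z)$ that does not depend on $h$,
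\[
\abs{h^{-r}b(h,z)-a(z)}\le\kappa\delta C(z),\qquad 0<h\le\delta .
\]
Apply this at $h=h_n$ and at $h=\delta$ to eliminate $a(z)$.
Since $\abs{b(\delta,z)}\le2$ by the definition of $b$,
\[
h_n^{-r}\abs{b(h_n,z)}\le2\delta^{-r}+2\kappa\delta C(z).
\]
Because $M(\beta_0)=0$, we have $\E[\hat M_n(\beta_0)]=\E[Z_1b(h_n,Z_1)]$, and \eqref{eq:bias} follows.
The expectation on the right of \eqref{eq:bias} is finite, so $\sqrt n\,\E[\hat M_n(\beta_0)]\to0$ by Assumption \ref{a:h}.
Assumption \ref{a:CLT} then gives the normal limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normality}]
Write $S_n\equiv\sqrt n\,\hat M_n(\beta_0)$ and $\Delta_n\equiv\sqrt n\,(\hat\beta-\beta_0)$.
By Assumption \ref{a:G} and the mean value theorem applied to each coordinate of $\hat M_n$, w.p.a.1,
\begin{equation}\label{eq:MVT}
\sqrt n\,\hat M_n(\hat\beta)=S_n+(G+R_n)\Delta_n,\qquad R_n=o_p(1).
\end{equation}
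Lemma \ref{lem:bias} gives $S_n=O_p(1)$, so the left-hand side is also $O_p(1)$ by \eqref{eq:compare}.
The smallest singular value $\sigma$ of $G$ is positive by Assumption \ref{a:f}(ii).
W.p.a.1, $\norm{R_n}\le\sigma/2$, and then
\[
\tfrac12\sigma\norm{\Delta_n}\le\norm{(G+R_n)\Delta_n}
\le\norm{\sqrt n\,\hat M_n(\hat\beta)}+\norm{S_n}=O_p(1).
\]
Hence $\Delta_n=O_p(1)$, and \eqref{eq:MVT} becomes
\begin{equation}\label{eq:linear}
\sqrt n\,\hat M_n(\hat\beta)=S_n+G\Delta_n+o_p(1).
\end{equation}

For MM, the left-hand side of \eqref{eq:linear} is $o_p(1)$, and $G$ is invertible.
For GMM, $\Delta_n=O_p(1)$ and Assumption \ref{a:B}(i) put $\hat\beta$ in the interior of $\B$ w.p.a.1, where the first-order condition $\hat G_n(\hat\beta)\tr\hat W\hat M_n(\hat\beta)=0$ holds.
Multiplying \eqref{eq:linear}, whose terms are all $O_p(1)$, by $\hat G_n(\hat\beta)\tr\hat W=G\tr W+o_p(1)$ gives
\[
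G\tr WS_n+G\tr WG\,\Delta_n=o_p(1),
\]
and $G\tr WG$ is positive definite.
In both cases $\Delta_n=-HS_n+o_p(1)$.
Lemma \ref{lem:bias} and Slutsky's theorem complete the proof of \eqref{eq:main}.
\end{proof}

\section{Primitive conditions for Assumption \ref{a:CLT}}
\label{sec:iid}

Lemma 4.3 of DGKL also records the value of $\Sigma_\tau$ for iid data, citing \citet[Thm.\ 1]{KaplanSun17}.
It is not needed above, but we derive it for completeness.
Let $g_i^u\equiv Z_i(\Ind{\Lambda_i(\beta_0)\le0}-\tau)$.

\begin{proposition}
Suppose the data are iid, $\E\norm{Z_i}^2<\infty$, and Assumptions \ref{a:I}--\ref{a:atom} hold.
Then Assumption \ref{a:CLT} holds with
\[
\Sigma_\tau=\Var(g_i^u)=\lim_{n\to\infty}\Var\bigl(\sqrt n\,\hat M_n(\beta_0)\bigr).
\]
Under \eqref{eq:conditional}, $\Sigma_\tau=\tau(1-\tau)\E(Z_iZ_i\tr)$.
\end{proposition}

\begin{proof}
The difference $e_{ni}\equiv g_{ni}(\beta_0)-g_i^u$ has norm at most $2\norm{Z_i}\Ind{\abs{\Lambda_i(\beta_0)}\le h_n}$.
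By independence and dominated convergence,
\[
\E\Bigl\lVert n^{-1/2}\sum_{i=1}^n(e_{ni}-\E e_{ni})\Bigr\rVert^2\le\E\norm{e_{n1}}^2\to0 .
\]
So the quantity in Assumption \ref{a:CLT} has the same limiting distribution and limiting variance as $n^{-1/2}\sum_{i=1}^n(g_i^u-\E g_i^u)$, to which the classical iid central limit theorem applies.
Under \eqref{eq:conditional}, $\Ind{\Lambda_i(\beta_0)\le0}$ is Bernoulli with mean $\tau$ given $Z_i$, which yields the last formula.
\end{proof}

\end{document}
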